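# Mirror symmetry for the quartic surface without counting polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Seidel's homological mirror symmetry theorem for the quartic surface. The Floer theory of the 64 vanishing cycles of the Dwork pencil is deduced from two elementary estimates for an ODE and one Dehn twist relation in the $A_3$ Milnor fibre. No holomorphic polygon is counted, no Hochschild cohomology is computed, and no open–closed map is used.

## 1. Introduction

Let $\Lambda=\bigcup_d\mathbb C((q^{1/d}))$. Let $X\subset\mathbb{CP}^3$ be a smooth quartic with its standard symplectic form, normalised as in [Se15] by $[\omega]=c_1(\mathcal O(4))$. Let $\mathcal F(X)$ be its Fukaya category over $\Lambda$, as defined in [Se15, §8]. The objects are closed rational graded spin Lagrangians, each with an almost complex structure admitting no non-constant holomorphic sphere or disc.

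For $\psi\in q\,\mathbb C[[q]]^\times$ put
$$Y_\psi=\{y_0y_1y_2y_3+\psi\,(y_0^4+y_1^4+y_2^4+y_3^4)=0\}\subset\mathbb P^3_\Lambda .$$
Let $\Gamma=\{\alpha\in\mu_4^4:\prod\alpha_j=1\}/\mu_4$, and let $Z_\psi$ be the minimal resolution of $Y_\psi/\Gamma$.

**Theorem (Seidel).** *There are $\psi\in q\,\mathbb C[[q]]^\times$ and a $\Lambda$-linear equivalence of triangulated categories*
$$D^\pi\mathcal F(X)\simeq D^b\mathrm{Coh}(Z_\psi).$$

The surface $Z_\psi$ is the base change of $Z_q$ along a lift of $q\mapsto\psi(q)$ to $\Lambda$. So this is exactly the main theorem of [Se15]. As there, $\psi$ is not computed.

### Previous proofs

- Seidel [Se15] computes the category of the 64 cycles by braid monodromy, tables of polygons on a genus three surface, and a computer calculation. He classifies its deformations by Hochschild cohomology and shows $\psi'(0)\neq0$ using Lagrangian tori. Generation requires a long analysis of monodromy near a normal crossing fibre.
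- The simplest earlier proof I know is that of Sheridan and Sheridan–Smith [Sh11, Sh15, SS21]. It needs no computer. It counts discs on an immersed sphere in a specially built Morse–Bott model and compares deformation classes under a branched cover. It then applies a versality theorem, and obtains generation from open–closed maps (see [PS, Ga]).
- Hacking–Keating [HK] treat all projective K3 surfaces, using sectorial descent, mirror symmetry for log Calabi–Yau surfaces, and deformation theory.

Related work includes [LU], on the affine quartic, and [GHHPS], on Batyrev mirror pairs.

### What is new

The theorem is not new; the proof is. All computations of holomorphic curves are replaced by three facts.

1. In the universal cover, the vanishing cycle lies in a box (Lemma 1(a)). This kills most Floer groups.
2. Each orbit under $x_j\mapsto ix_j$ is a square of spheres in an $A_3$ Milnor fibre (Lemma 3). Together with fact 1, this forces the whole Floer algebra, including signs, and the terms $q\,y_j^4$ of the mirror equation.
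3. In the universal cover, the monodromy at infinity displaces the vanishing cycle (Lemma 1(b)). This forces the term $y_0y_1y_2y_3$.

Generation is then reduced to a statement about homology classes. Dehn twists are used only in exact manifolds.

Several ideas are borrowed. The 64 cycles, the relative Fukaya category and the splitting trick in Lemma 2 come from [Se15]. The weights and the coefficient ring of §3 follow [Sh11, Sh15]. The functor of §5 is that of Cho–Hong–Lau [CHL], and the generation argument for matrix factorizations is standard (compare [Dy]). Lemma 9 was first deduced *from* mirror symmetry [SS20, EV]. The independent approach through Luttinger surgery is due to Ho–Li [HL] and Smirnov [Sm]. Proofs of all these steps are included.

### General results used

**(A) Foundations** [Se08; Se15, §8]. We use the definitions of $\mathcal F(X)$ and of exact Fukaya categories, and their independence of perturbation data. We use $HF^*(K,K)\cong H^*(K)$. We use Poincaré duality: for connected $K$, the product $HF^{2-p}(K',K)\otimes HF^p(K,K')\to HF^2(K,K)$ is a perfect pairing. In the exact case we also use Hamiltonian isotopy invariance. Signs are as in [Se08].

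**(B) Picard–Lefschetz theory** [Se03, §1; Se08, §§15–16; KS, §6]. A vanishing cycle moves by a Lagrangian isotopy when the path, the node and the Kähler form vary. Transport around a nodal fibre acts on Lagrangian spheres, up to isotopy, by the Dehn twists in its vanishing cycles. In $\{w_1w_2+P(z)=0\}\subset\mathbb C^3$, an arc $\gamma$ joining two simple roots of $P$ and avoiding the others gives a Lagrangian sphere
$$\Sigma_\gamma=\{z\in\gamma,\ |w_1|=|w_2|\}.$$
Dehn twists act on these spheres as half-twists act on arcs.

**(C) The exact twist triangle** [Se08, Cor. 17.17]. In an exact Fukaya category, $\tau_VK\cong\mathrm{Cone}(HF^*(V,K)\otimes V\to K)$.

**(D) Algebraic geometry.** Let $\hat G=\mathbb Z^4/\langle 4e_j-(1,1,1,1)\rangle$, and give $y_j$ degree $e_j$. The homotopy category of $\hat G$-graded matrix factorizations of the equation of $Y_\psi$ is equivalent to $D^b\mathrm{Coh}^\Gamma(Y_\psi)$ [Or; BFK, §3], and hence to $D^b\mathrm{Coh}(Z_\psi)$ [KV]. This category is split-closed, and every cohomological functor of finite type on it is representable [BV].

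**(E) Four-manifolds** [Ba, Cor. 1.4]. A closed symplectic four-manifold with $c_1=0$ and signature $-16$ has no non-trivial connected finite cover. This result comes from Seiberg–Witten theory and is used only in Lemma 9.

## 2. The geometry of the 64 spheres

By Moser's theorem we may take $X=\{\sum x_j^4=0\}$ and replace $\omega$ by any cohomologous Kähler form. Let $\mathbb T\subset\mathbb{CP}^3$ be the open torus, and put
$$D_j=X\cap\{x_j=0\},\qquad M=X\cap\mathbb T,\qquad M_j=X\setminus\bigcup_{k\ne j}D_k .$$

In $\mathbb Z^4$ write $e_I=\sum_{j\in I}e_j$, $\mathbf 1=(1,1,1,1)$ and $|n|=\sum n_j$. Let $\tilde G=\mathbb Z^4/\mathbb Z\mathbf 1$ and $G=\tilde G/4\tilde G$. The group $G$ has order 64 and acts by $x_j\mapsto i^{n_j}x_j$. The elements $e_I$, for $I\subsetneq\{0,1,2,3\}$, are distinct in $G$.

The universal cover of $\mathbb T$ is $\mathfrak t=\{\phi\in\mathbb C^4:\sum\phi_j=0\}$, with $x_j=e^{\phi_j/4}$. An element $n\in\tilde G$ acts on $\mathfrak t$ by adding $2\pi i(n-\frac{|n|}4\mathbf 1)$, and the deck group is $4\tilde G$.

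Put $u_j=e^{\phi_j}$, so that $\prod u_j=1$. The Dwork pencil is given by
$$f=\frac{\sum x_j^4}{4x_0x_1x_2x_3}=\frac14\sum u_j ,$$
and its zero fibre in $\mathbb T$ is $M$. The critical points of $f$ in $\mathfrak t$ are the translates $n\cdot 0$. They are nondegenerate, with critical values $i^{-|n|}$.

For the flat metric on $\mathfrak t$, parallel transport over a path $t(s)$ is
$$\dot\phi_j=\frac{4\,\dot t\;\overline{(u_j-t)}}{\sum_k|u_k-t|^2}.\tag{1}$$
Since $\prod u_k=1$, the denominator is bounded below over compact sets of regular values. So transport is defined.

Fix $T>e^{16\pi}$. Let $\tilde L\subset f^{-1}(0)$ and $\tilde V\subset f^{-1}(T)$ be the vanishing cycles of $\phi=0$ along the real axis. The sphere $\tilde V$ is the set of points of $f^{-1}(T)$ with $\phi$ real. Indeed, for real $t$, equation (1) preserves $\mathfrak t\cap\mathbb R^4$, on which $f$ is proper and strictly convex with minimum at $0$. Let $h$ be transport once anticlockwise around $|t|=T$.

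**Lemma 1.**
(a) *$\tilde L\cap n\tilde L=\emptyset$ unless $n=e_I$ in $\tilde G$ for some $I$.*
(b) *$\tilde V\cap h(\tilde V)=\emptyset$.*

*Proof.* (a) Take $t(s)=s\in[0,1)$ and put $\vartheta_j=\operatorname{Im}\phi_j$. By (1), $\dot\vartheta_j$ is a continuous function times $\sin\vartheta_j$. So $\vartheta_j$ never takes the value $\pm\pi$ unless it is constant. On a trajectory starting in $\tilde L$ we have $\vartheta_j\to0$. Hence $|\vartheta_j|<\pi$ on $\tilde L$.

The element $n$ changes $\vartheta_j-\vartheta_k$ by $2\pi(n_j-n_k)$. If $\tilde L$ meets $n\tilde L$, it follows that $|n_j-n_k|\le1$ for all $j,k$.

(b) For $t=Te^{is}$, equation (1) reads
$$\dot\phi_j=\frac{4i\,\overline{(u_j/t-1)}}{\sum_k|u_k/t-1|^2}.$$
At every point some $|u_k|\le1$, so $|\dot\phi_j|\le 8$. Choose $j$ with $|u_j|\le1$ at $s=0$. Then $|u_j|\le e^{16\pi}<T$ for $0\le s\le2\pi$, so $\operatorname{Im}\dot\phi_j<0$ throughout. A real point therefore ends at a non-real point. ∎

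**The Kähler form.** The Fubini–Study form has an exhausting potential $\varphi$ on $\mathbb T$. On $\{\varphi\le A+2\}$, replace $\varphi$ by the regularised maximum of $\varphi$ and $A+\epsilon\sum(\operatorname{Re}\phi_j)^2$, with $A$ large and then $\epsilon$ small. This gives a cohomologous Kähler form $\omega$ on $\mathbb{CP}^3$, invariant under $G$ and under permutations. It is a multiple of the flat form near the images of all the trajectories used above. So Lemma 1 holds for $\omega$, which we use from now on.

If a family of smooth quartics contains a fixed curve, then transport fixes that curve pointwise, because constant lifts are horizontal. In particular, $\omega$-transport for $f$ is defined on $\mathbb T$ and on its covers.

By Lemma 1(a), $\tilde L$ embeds in $M$. Let $L_g$, for $g\in G$, be the translates of its image. These are the 64 vanishing cycles of $f$ along the four radial paths. Choose gradings for them.

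**Lemma 2.** *In $D^\pi\mathcal F(M)$, the sphere $L_0$ is split-generated by the $L_g$ with $g\ne0$.*

*Proof.* By compactness and Lemma 1(b), $\tilde V$ and $h(\tilde V)$ have disjoint images in a finite cover $\mathfrak t/4m\tilde G$ of $\mathbb T$. Let $M'$ be the zero fibre of $f$ in this cover, and $L'\subset M'$ the image of $\tilde L$.

Transport both images to $M'$ along a path passing just below $t=1$. The first becomes isotopic to $L'$. The large circle becomes the product of the radial loops around $1,i,-1,-i$, in that order. The vanishing cycles for $t=1$ are pairwise disjoint and include $L'$, so their twists preserve $L'$. By (B), the second image becomes isotopic to
$$L''=\tau_{V_l}\cdots\tau_{V_1}L',$$
where each $V_k$ is a lift of some $L_g$ with $g\neq0$.

By (C) and the octahedral axiom there is an exact triangle $E\to L'\to L''\to E[1]$, with $E$ generated by the $V_k$. Disjointness gives $HF^*(L',L'')=0$. So $L'$ is a summand of $E$.

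Finally, use perturbation data on $M'$ pulled back from $M$. Polygons lift uniquely, so projection of chords is a strict $A_\infty$-functor from the category of all lifts of the $L_g$ to $\mathcal F(M)$. Apply this functor. ∎

**Lemma 3.** *For each $j$ there is a sign $\varepsilon=\pm1$ with the following property. For every $g$, the spheres $L_{g+k\varepsilon e_j}$, $k\in\mathbb Z/4$, are Lagrangian isotopic in $M_j$ to spheres $\Sigma_k$ such that*

- *$\Sigma_k$ and $\Sigma_{k+1}$ meet transversally in one point;*
- *$\tau_{\Sigma_0}\Sigma_1$ and $\tau_{\Sigma_2}\Sigma_3$ are Lagrangian isotopic in $M_j$.*

*Proof.* By symmetry take $j=0$ and $g=0$. Consider the quartics
$$X_{a,b}=\Big\{\sum x_k^4=H_{a,b}\Big\},\qquad H_{a,b}=x_1x_2x_3\,(4ax_0+bx_3).$$
They all contain $D_1\cup D_2\cup D_3$, so transport preserves the complement of that curve. The line $b=0$ is the Dwork pencil.

*A curve of nodes.* Put $x_3=1$, $z=x_0$ and $v=4az+b$. For $v$ near the positive axis, $x_1^4+x_2^4-vx_1x_2$ has a nondegenerate critical point at $x_1=x_2=\sqrt v/2$, with value $-v^2/8$. By the Morse lemma with parameters, $X_{a,b}$ is given near that point by
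$$w_1w_2+P(z)=0,\qquad P(z)=z^4+1-\tfrac18(4az+b)^2 .\tag{2}$$
For $0\le\rho\le1$ put
$$v_\rho=\sqrt{8(1+\rho^4)},\qquad a_\rho=4\rho^3/v_\rho,\qquad b_\rho=8(1-\rho^4)/v_\rho .$$
If $\rho>0$, then at $(a_\rho,b_\rho)$ we have $P(\rho)=P'(\rho)=0$ and $P''(\rho)>0$. So $X_{a_\rho,b_\rho}$ has a node at $p=(\rho,\sqrt{v_\rho}/2,\sqrt{v_\rho}/2,1)$. For $\rho=1$ this is the node that defines $L_0$. For $\rho=0$ the point $p$ is an $A_3$ singularity.

*Smoothness.* Let $\rho>0$ and $s<1$. We claim that $X_{a,b}$ is smooth if $|a|\le sa_\rho$ and $|b|\le sb_\rho$. Otherwise, scale a singular point $x$ so that $|x_l|\le p_l$ for all $l$, with equality for some $l=k$. Then
$$4p_k^3=|\partial_kH_{a,b}(x)|\le s\,\partial_kH_{a_\rho,b_\rho}(p)=4sp_k^3,$$
which is absurd.

Consequently the broken lines
$$(0,0)\to(0,\sigma b_\rho)\to(i^{-k}a_\rho,b_\rho),\qquad 0<\rho\le1,\quad 0\le\sigma<1,$$
form a connected family of vanishing paths for the nodes $(i^kp_0,p_1,p_2,p_3)$. They arrive transversally, since the derivative of $H_{a,b}$ along the last segment is non-zero at the node. Taking $\rho=1$ shows that their vanishing cycles are all isotopic in $M_0$ to $L_{ke_0}$.

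*The local picture.* Use a regularised maximum to change the product Kähler form on $\mathbb C^2\times\mathbb{CP}^3$ near the $A_3$ point, making it a multiple of the standard form in the coordinates $(a,b,z,w_1,w_2)$. This leaves $(X,\omega)$ unchanged, and changes the vanishing cycles by isotopies in $M_0$. Now take $\rho$ near $0$ and $\sigma$ near $1$. Along the second segment all four roots of $P$ are then small.

At $(0,\sigma b_\rho)$ the roots form a square, with one vertex in each open quadrant. Follow the second segment for $k=0$. The roots stay simple until the end and $P$ is real, so they do not meet the real axis before then. They do not meet the imaginary axis, since $\operatorname{Im}P(iy)=-aby$. At the end, the two right-hand roots collide at $z=\rho$.

Near the node, the vanishing cycle is invariant under $(w_1,w_2)\mapsto(e^{i\alpha}w_1,e^{-i\alpha}w_2)$ and lies in the zero level of the moment map. So it is the sphere over a short arc joining these two roots. Following the vertical segment between the roots back to $(0,\sigma b_\rho)$, we find that the vanishing cycle there is isotopic to the sphere over the right side of the square. For general $k$ the picture is rotated by $i^k$.

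Thus, up to isotopy and one common transport map, our four spheres lie over the four sides of a square. Adjacent ones meet transversally once. For one of the two cyclic orders, the half-twist in a side takes the next side to a diagonal. By the half-turn symmetry, the remaining two sides give the same diagonal. Apply (B). ∎

## 3. The Floer algebra

Choose a neighbourhood $U$ of $D=\bigcup D_j$ that deformation retracts to $D$ and misses the spheres. Use perturbation data whose Hamiltonian terms vanish on $U$ and whose almost complex structures are standard there. This does not obstruct transversality. No polygon lies in $U$, and neither does a non-constant holomorphic sphere, since $\pi_2(D)=0$. Every polygon $u$ has $u\cdot D_j\ge0$, with equality exactly when it misses $D_j$.

A chord from $L_g$ to $L_{g'}$ lifts to a path from $n\tilde L$ to $n'\tilde L$. Call $n'-n\in\tilde G$ its *weight*. Take the Hamiltonians small. By Lemma 1(a), every chord then has weight $e_I$, where $e_I=g'-g$ in $G$. The argument principle for the functions $x_j/x_k$ gives, for every polygon,
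$$\sum\mathrm{wt}(\text{inputs})-\mathrm{wt}(\text{output})=4\sum_j(u\cdot D_j)\,e_j\quad\text{in }\tilde G.\tag{3}$$

Let
$$R=\mathbb C[[Q]][r_0,\dots,r_3]/(r_0r_1r_2r_3-Q),\qquad \mathrm{wt}(r_j)=4e_j .$$
Attach to $u$ the coefficient $\pm\prod r_j^{u\cdot D_j}$. By (3) and Gromov compactness, this defines a weight-homogeneous $A_\infty$-category $\mathcal A_R$ with objects $L_g$. It has three kinds of specialisation.

- Setting all $r_j=0$ gives the full subcategory of $\mathcal F(M)$ on the $L_g$.
- Setting $r_j=1$ and the other $r_k=0$ gives that of $\mathcal F(M_j)$.
- Setting all $r_j=q$ and extending scalars to $\Lambda$ gives that of $\mathcal F(X)$. Indeed, by Stokes' theorem the exponent of $q$ attached to $u$ in $\mathcal F(X)$ is $u\cdot D$ plus a difference of actions, which is absorbed by rescaling generators.

With at most two inputs, the left side of (3) has a representative with entries in $[-1,2]$. It therefore cannot equal $4ke_j$ with $k>0$. So $\mu^1$ and $\mu^2$ are the same in $M$ and in each $M_j$. We write $HF^*$ for the common cohomology.

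**Proposition 4.** *$\mathcal A_R$ has a weight-homogeneous, minimal, strictly unital model with the following properties.*

1. *$\hom(L_g,L_g)=H^*(S^2;R)$. The module $\hom(L_g,L_{g+e_I})$ is free of rank one for $1\le|I|\le3$. All other morphism spaces vanish.*
2. *Write $\theta_j$ for a generator of $\hom(L_g,L_{g+e_j})$ of weight $e_j$, for any $g$. Then $\mu^4(\theta_j,\theta_j,\theta_j,\theta_j)\in r_j\,\mathbb C[[Q]]^\times\cdot\mathrm{id}$.*
3. *The product of the $\theta_j$, $j\in I$, in any order, generates $\hom(L_g,L_{g+e_I})$ if $1\le |I|\le3$, and generates $\hom^2(L_g,L_g)$ if $|I|=4$.*

*Proof. Ranks.* The vanishing statement holds already for chords. Lemma 3 shows that $HF^*(L_g,L_{g+e_I})$ has rank one if $|I|$ is $1$ or $3$.

Let $K_0,\dots,K_3$ be four of the $L_g$, ordered as in Lemma 3. Choose generators $\xi_k:K_k\to K_{k+1}$ and $\xi_k^*:K_{k+1}\to K_k$. By Lemma 3 and (C), after suitable shifts,
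$$\mathrm{Cone}(\xi_0)\cong\mathrm{Cone}(\xi_2)\quad\text{in }D^\pi\mathcal F(M_j).\tag{4}$$

Arrange that $\{K_0,K_1\}=\{L_g,L_{g+e_j}\}$. Let $j\notin I$, with $|I|$ equal to $1$ or $2$. The vectors $e_I+2e_j$ and $e_I+3e_j$ each have three distinct entries modulo 4, so neither is of the form $e_{I'}$ in $G$. Hence $L_{g-e_I}$ has no morphisms to $K_2$ or $K_3$. By (4),
$$\xi_0:HF^*(L_{g-e_I},K_0)\longrightarrow HF^*(L_{g-e_I},K_1)\quad\text{is an isomorphism.}\tag{5}$$
The case $|I|=1$ gives rank one for two-element sets.

*The model.* Each Floer complex is induced from a finite free complex over $\mathbb C[[Q]]$. Its cohomology modulo $Q$ never occupies two consecutive degrees. So it is the sum of a contractible complex and one with zero differential. Homological perturbation gives a minimal model. The identity modulo $Q$ lifts to an idempotent, which acts as the identity because it does so modulo $Q$. Now make the units strict. The standard formulas [Se08, §§1–2] involve no division, so they work over $R$ and preserve weights. This proves property 1.

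*The fourfold product.* Specialise to $M_j$. A morphism $\mathrm{Cone}(\xi_0)\to\mathrm{Cone}(\xi_2)$ is a combination of $\xi_1$ and $\xi_3^*$. One in the opposite direction is a combination of $\xi_3$ and $\xi_1^*$. The $K_0\to K_0$ entry of their composite is therefore a combination of
$$\mu^4(\xi_3,\xi_2,\xi_1,\xi_0)\quad\text{and}\quad\mu^2(\xi_3,\xi_3^*).$$
The same entry of a coboundary is a multiple of $\mu^2(\xi_0^*,\xi_0)$. Both $\mu^2$ terms have degree 2, by Poincaré duality. By (4), the identity of $\mathrm{Cone}(\xi_0)$ is such a composite plus a coboundary. So the $\mu^4$ term is a non-zero multiple of $\mathrm{id}$.

Over $R$, the coefficient of $\mathrm{id}$ has weight $4\varepsilon e_j$. If $\varepsilon=-1$, it is divisible by $\prod_{k\ne j}r_k$ and vanishes in $M_j$. Hence $\varepsilon=1$, and the coefficient is $r_j$ times a unit. This proves property 2.

*Products.* Since $\varepsilon=1$, the map (5) is multiplication by $\theta_j$. So products of up to three distinct $\theta_j$ are non-zero modulo $Q$. Poincaré duality gives the same for products of four. This proves property 3. ∎

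## 4. The potential

Set all $r_j=q$ in this model, and call the resulting category over $\mathbb C[[q]]$ simply $\mathcal A$.

Let $N=4\mathbb Z^4+\mathbb Z\mathbf 1$. Give the torus $\Pi=\mathbb R^4/N$ its decomposition into unit cubes. Its vertices are the objects $L_g$, and its edges are the morphisms $\theta_j$.

**Degrees.** By Proposition 4, the degrees of the $\theta_j$ form a 1-cocycle on $\Pi$, with period 2 along each $4e_j$ and along $\mathbf 1$. So there is a function $s:\mathbb Z^4\to\mathbb Z$ that increases by $\deg\theta_j-1$ along each edge. It satisfies
$$s(n+4e_j)=s(n+\mathbf 1)=s(n)-2 .$$
The parity of $s$ descends to $G$. After changing the gradings of the $L_g$, we may assume that $s$ is even.

The function $s$ descends to the group $\hat G$ of (D). Let $c\in\hat G$ be the class of $\mathbf 1$, so that $\hat G/\mathbb Zc=G$. For $\lambda\in\hat G$ with image $g$, put $L_\lambda=L_g[s(\lambda)]$. Then
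$$\theta_j\in\hom^1(L_\lambda,L_{\lambda+e_j}),\qquad L_{\lambda+c}=L_\lambda[-2].$$

Say that a product of $l$ distinct $\theta_j$ has *length* $l$. Every non-zero element of $\hom^p(L_\lambda,L_\nu)$ has length $2p-|\nu-\lambda|$, and this length is congruent to $p$ modulo 2. It follows that
$$\mu^d\text{ lowers total length by }2(d-2),\quad\text{and}\quad\mu^d=0\text{ for odd }d.\tag{6}$$

**Lemma 5.** *The $\theta_j$ can be rescaled by units, edge by edge, so that $\mu^2(\theta_j,\theta_k)+\mu^2(\theta_k,\theta_j)=0$ everywhere.*

*Proof.* For $j=k$ the product lies in a zero space. For $j\ne k$, each square of $\Pi$ gives a relation $\mu^2(\theta_k,\theta_j)=-\kappa\,\mu^2(\theta_j,\theta_k)$ with $\kappa\in\mathbb C[[q]]^\times$. Since triple products are non-zero, associativity shows that $\kappa$ is a cellular 2-cocycle. Rescaling changes it by an arbitrary coboundary. We must show that its class in
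$$H^2(\Pi;\mathbb C[[q]]^\times)=\mathrm{Hom}(\textstyle\bigwedge^2N,\mathbb C[[q]]^\times)$$
is trivial.

Write $\mu^4(\theta_j,\theta_j,\theta_j,\theta_j)=b(g)\,\mathrm{id}$ at $L_g$. Here $b(g)\neq0$. The $A_\infty$-relation for five copies of $\theta_j$ gives $b(g+e_j)=b(g)$.

Now let $k\ne j$. Consider the strip at $g$ with sides $4e_j$ and $e_k$, whose squares carry constants $\kappa_0,\dots,\kappa_3$. Let $m_l$ be $\mu^4$ applied to three copies of $\theta_j$ and one copy of $\mu^2(\theta_j,\theta_k)$, the latter coming after $l$ of the former along the path. There are five monotone paths across the strip. Since $\mu^3=0$, and the morphism spaces for $2e_j$ and $3e_j+e_k$ vanish, their $A_\infty$-relations read
$$m_0=b(g+e_k)\,\theta_k,\qquad m_l=\kappa_{l-1}m_{l-1}\quad(l=1,2,3),\qquad\kappa_3m_3=b(g)\,\theta_k .$$
Hence $\kappa_0\kappa_1\kappa_2\kappa_3=b(g)/b(g+e_k)$.

These ratios telescope along any closed edge path. So $[\kappa](4e_j\wedge n)=1$ for all $j$ and all $n\in N$. Such elements generate $\bigwedge^2N$. ∎

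Make this rescaling. Introduce commuting variables $y_j$ and put $\Theta=\sum y_j\theta_j$, summed over all edges of $\Pi$. By Lemma 5 and (6), $\mu^d(\Theta,\dots,\Theta)=0$ for $d\ne4$, and
$$\mu^4(\Theta,\Theta,\Theta,\Theta)=-\sum_gW_g\,\mathrm{id}_{L_g}$$
for certain quartic forms $W_g$. The $A_\infty$-relation for five copies of $\Theta$ gives $y_j(W_g-W_{g+e_j})=0$. So all the $W_g$ equal one form $W$.

A monomial $y^n$ can occur in $W$ only if $n=0$ in $G$. Together with Proposition 4, this gives
$$W=a\,y_0y_1y_2y_3+\sum_jb_jy_j^4,\qquad a\in\mathbb C[[q]],\quad b_j\in q\,\mathbb C[[q]]^\times.\tag{7}$$

## 5. The functor to matrix factorizations

Let $\Bbbk$ be either $\Lambda$ or $\mathbb C=\mathbb C[[q]]/(q)$, and extend scalars to $\Bbbk$. Grade $S=\Bbbk[y_0,\dots,y_3]$ by $\hat G$, so that $W$ has degree $c$.

A *factorization* is a sequence of $\hat G$-graded $S$-modules with $E^{p+2}=E^p(c)$, together with periodic maps $\delta:E^p\to E^{p+1}$ satisfying $\delta^2=W$. It is a *matrix factorization* if the $E^p$ are finitely generated and free. Periodic maps between two factorizations form a complex $\hom(E,E')$.

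For an object $K$ of $\mathcal A$ define
$$\Phi(K)^p=\bigoplus_{\lambda\in\hat G}\hom^p(L_\lambda,K)\otimes S(-\lambda),\qquad \delta x=\sum_{d}\mu^{1+d}(x,\Theta,\dots,\Theta).$$
Send morphisms $a_k,\dots,a_1$ to the map
$$x\longmapsto\pm\sum_d\mu^{k+1+d}(a_k,\dots,a_1,x,\Theta,\dots,\Theta),$$
with the signs of the Yoneda functor. The sums are finite by (6).

Consider the $A_\infty$-relation for $(a_k,\dots,a_1,x,\Theta,\dots,\Theta)$. A term whose inner operation involves only $\Theta$ is zero or contains a strict unit. All such terms vanish except $\mu^2(x,-W\,\mathrm{id})=-Wx$. Hence $\delta^2=W$, and $\Phi$ is an $A_\infty$-functor to matrix factorizations.

Since $\mu^1=0$, we have $\delta\equiv0$ modulo $(y)=(y_0,\dots,y_3)$. Let $\Bbbk_\nu$ be the quotient of $\Phi(L_\nu)$ by $(y)$ and by all generators of length less than 4. This is the factorization with zero differential that has $\Bbbk(-\nu)$ in degree 2 and vanishes in odd degrees.

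**Lemma 6.** *For every matrix factorization $E$, the map $\hom(E,\Phi L_\nu)\to\hom(E,\Bbbk_\nu)$ is a quasi-isomorphism. If $W=0$ in $S$, then $\Phi L_\nu\to\Bbbk_\nu$ is itself a quasi-isomorphism of complexes.*

*Proof.* By (6), $\delta$ is the sum of $\delta_+=\mu^2(\,\cdot\,,\Theta)$, which raises length by one, and terms that lower length. By Proposition 4 and Lemma 5, $\delta_+$ is the Koszul differential of $(y_0,\dots,y_3)$. So $\delta_+$ is exact on $F=\ker(\Phi L_\nu\to\Bbbk_\nu)$. Since $E$ is free, $\delta_+$ is also exact on $\hom(E,F)$.

The top-length component of a cocycle in $\hom(E,F)$ is $\delta_+$-closed, hence $\delta_+$-exact. Subtracting a coboundary therefore lowers the top length. By induction, $\hom(E,F)$ is acyclic. If $W=0$, the same argument applies to $F$. ∎

**Proposition 7.** *The coefficient $a$ in (7) is a unit. Moreover $D^\pi(\mathcal A\otimes\Lambda)\simeq D^b\mathrm{Coh}(Z_\psi)$ for some $\psi\in q\,\mathbb C[[q]]^\times$.*

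*Proof.* Suppose $a(0)=0$, and take $\Bbbk=\mathbb C$. Then $W=0$. The part of $\Phi$ of $\hat G$-degree zero is a functor to complexes of vector spaces, defined on the full subcategory of $\mathcal F(M)$ with objects $L_g$. By Lemma 6, it has non-zero cohomology on $L_0$ and is acyclic on every other $L_g$. This contradicts Lemma 2. So $a$ is a unit.

Units in $\mathbb C[[q]]$ have fourth roots. After rescaling the $y_j$ and $W$ by units, (7) becomes the equation of $Y_\psi$ for some $\psi\in q\,\mathbb C[[q]]^\times$. This surface is smooth, because $\psi\ne0$ and $(4\psi)^4\ne1$. From now on take $\Bbbk=\Lambda$.

*Full faithfulness.* The complex $\hom(\Phi L_\lambda,\Bbbk_\nu)$ has zero differential, and its degree $p$ part is dual to $\hom^{2-p}(L_\nu,L_\lambda)$. Up to sign, the composite
$$\hom^p(L_\lambda,L_\nu)\xrightarrow{\ \Phi\ }H^p\hom(\Phi L_\lambda,\Phi L_\nu)\xrightarrow{\ \cong\ }\hom^{2-p}(L_\nu,L_\lambda)^\vee$$
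is the product pairing into $\hom^2(L_\nu,L_\nu)$. That pairing is perfect by Proposition 4.

*The image split-generates.* Let $E$ be a matrix factorization. Differentiating $\delta^2=W$ shows that each $\partial_jW$ acts null-homotopically on any matrix factorization. So, up to homotopy, $E$ is a summand of its tensor product $E'$ with the Koszul complex of $(\partial_0W,\dots,\partial_3W)$.

This sequence is regular because $Y_\psi$ is smooth. Hence $\hom(-,E')\simeq\hom(-,E/(\partial W)E)$ on matrix factorizations. The factorization $E/(\partial W)E$ has a finite filtration by powers of $(y)$. Its subquotients are periodic complexes of finite-dimensional graded vector spaces. These are sums of contractible pieces and shifts of the $\Bbbk_\nu$. By Lemma 6 and the Yoneda lemma, $E'$ is generated by the $\Phi L_\nu$.

Now apply (D). ∎

## 6. The spheres split-generate $\mathcal F(X)$

**Lemma 8.** *The classes $[L_g]$ span $[\omega]^\perp\subset H_2(X;\mathbb Q)$.*

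*Proof.* By §4, the matrix $\chi(HF^*(L_g,L_{g'}))=-L_g\cdot L_{g'}$ is that of multiplication by $\prod_j(1-[e_j])$ in the group algebra of $G$. Its rank is the number of $\zeta\in\mu_4^4$ with $\prod\zeta_j=1$ and all $\zeta_j\ne1$. This number is $(3^4+3)/4=21$, which is the dimension of $[\omega]^\perp$. ∎

**Lemma 9** (compare [HL, Sm]). *A closed connected graded Lagrangian $K\subset X$ is non-zero in $H_2(X;\mathbb Q)$.*

*Proof.* Suppose $[K]=0$. Then $K$ is a torus, since $[K]^2=-\chi(K)$. As $H_2(X;\mathbb Z)$ is torsion-free, $K$ is the transverse zero set of a smooth function $F:X\to\mathbb C$.

Take a Weinstein neighbourhood $T^2\times D^2$ of $K$. Let $\ell\in H^1(T^2;\mathbb Z)$ be the class of $\arg F$ on a parallel torus $T^2\times\{\mathrm{pt}\}$. Since $K$ is graded, the trivialisation of the canonical bundle of $X$ is homotopic on this neighbourhood to the translation-invariant one.

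*Case $\ell\ne0$.* Choose a simple loop $\gamma$ with $\ell(\gamma)>0$. Let $m$ be the meridian, oriented so that $\arg F$ has degree one on it. Luttinger surgery reglues $T^2\times D^2$ symplectically, with new meridian $m+\gamma$. The gluing map is a shear, and it preserves the translation-invariant trivialisation up to homotopy [ADK, §2]. So the resulting manifold $X'$ has $c_1=0$. Its signature is $-16$, by Novikov additivity. But $\arg F$ defines a surjection $\pi_1(X')\to\mathbb Z/(1+\ell(\gamma))$. This contradicts (E).

*Case $\ell=0$.* After a homotopy, $\arg F$ is the angular coordinate of $D^2$ near $K$. The closure of a regular level set is then a compact co-oriented 3-manifold with boundary $K$. It inherits a spin structure from the one that the trivialised canonical bundle gives to $X$. Near $K$, both that spin structure and the normal framing are translation-invariant. So the translation-invariant spin structure on $T^2$ bounds. This is impossible, since its Arf invariant is 1. ∎

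**Proof of the Theorem.** Let $\mathcal T\subset D^\pi\mathcal F(X)$ be the subcategory split-generated by the $L_g$. By §3 and Proposition 7, $\mathcal T\simeq D^b\mathrm{Coh}(Z_\psi)$. It remains to show that every object $K$ of $\mathcal F(X)$ lies in $\mathcal T$. A disconnected object is the direct sum of its components, so assume $K$ is connected.

By the representability statement in (D), there is an exact triangle
$$K'\to K\to K''\to K'[1],\qquad K'\in\mathcal T,\quad \mathrm{Hom}^*(\mathcal T,K'')=0 .$$
The product
$$\mathrm{Hom}^{2-p}(E,L_g)\otimes\mathrm{Hom}^p(L_g,E)\to \mathrm{Hom}^2(L_g,L_g)$$
is a perfect pairing when $E$ is a Lagrangian. By the five lemma it is perfect for all $E\in D^\pi\mathcal F(X)$. Hence $\mathrm{Hom}^*(K'',\mathcal T)=0$, and $K\cong K'\oplus K''$. Since $\mathrm{Hom}^0(K,K)=\Lambda$, one of the two summands vanishes.

The class $[K]$ lies in $[\omega]^\perp$, where the intersection form is nondegenerate. By Lemmas 8 and 9, $L_g\cdot K\ne0$ for some $g$. So $\mathrm{Hom}^*(L_g,K)\ne0$, and therefore $K'\ne0$. Thus $K\cong K'\in\mathcal T$. ∎
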